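\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exs}[equation]{Examples}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\ka}{{\mathfrak k}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\ve}{{\mathfrak v}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fso}{{\mathfrak{so}}}
\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
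\newcommand{\VV}{{\mathbb V}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\ap}{\alpha}
\newcommand{\GR}[2]{{\mathbf{#1}}_{#2}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Seaweed subalgebras]{A birational reduction of seaweed subalgebras\\ to reductive Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Throughout, $\bbk$ is an algebraically closed field of characteristic $0$.
The coadjoint representation of a connected algebraic group $Q$ with Lie algebra $\q$
produces a tower of fields
\[
   \bbk\subset \bbk(\q^*)^Q\subset \bbk(\q^*) .
\]
The transcendence degree of the lower extension is the {\it index}, $\ind\q$.
An extension is {\it pure\/} if it is purely transcendental, and {\it stably pure\/} if it
becomes pure after finitely many variables are adjoined to the larger field.
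Purity of the lower extension means that the space of generic orbits is rational.
Purity of the upper one means that the generic orbit is rational over the field of
invariants. For reductive $\q$, the lower extension is always pure.
The upper one is pure exactly when all simple ideals of $\q$ are of type
$\mathbf A$, $\mathbf C$ or $\GR{G}{2}$. This was proved by
Colliot-Th\'el\`ene, Kunyavski\u\i, Popov and Reichstein \cite{ckpr} and, for
$\GR{G}{2}$, by Anderson, Florence and Reichstein \cite{afr}.

Let $\g$ be a simple Lie algebra with Cartan subalgebra $\te$ and set of simple roots $\Pi$.
Two subsets $\Pi_1,\Pi_2\subset\Pi$ determine a {\it seaweed subalgebra\/} $\es$. It is spanned by
$\te$, the positive root spaces supported on $\Pi_1$, and the negative root spaces supported
on $\Pi_2$. Using an extension of Ra\"\i s' theorem, Panyushev \cite{pan} proved that, for
$\g=\fsl_n$ or $\fsp_{2n}$, the field $\bbk(\es^*)^S$ is rational and there is a generic stabiliser
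whose identity component is a torus. He conjectured that the field is rational for every $\g$, and
that the identity component of a generic stabiliser is a torus whenever a generic stabiliser
exists \cite[Conj.\,5.6]{pan}. The second assertion was proved by Ammari \cite{amm}.
The first holds if the algebra of semi-invariants of $\es$ is polynomial \cite{ooms}, which is often
true \cite{fj,jos2} but not always \cite{yak}. It also holds for a class of seaweeds for which
Tauvel and Yu constructed an affine slice \cite{ty}.
These rationality results concern the lower extension only.
In this paper we determine the whole tower, for every seaweed subalgebra of every simple Lie algebra.

The answer is read off the Dynkin diagram. For $j=1,2$, let $w_j$ be the longest element of the
Weyl group of $\Pi_j$, so that $\iota_j=-w_j$ is an involution of $\Pi_j$.
Let $M$ be the largest subset of $\Pi_1\cap\Pi_2$ that is stable under both $\iota_1$ and $\iota_2$.
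Then $\sigma=w_1w_2$ acts on $M$ as a diagram automorphism.
We define a reductive Lie algebra $\rr$ of rank $\dim\te^\sigma$, with one simple ideal for each
$\sigma$-orbit of connected components of $M$. Suppose that the orbit of a component $C$ has
$p$ elements and that $\sigma^p$ has order $d$ on $C$. If $d=1$, the ideal has the type of $C$.
Otherwise, with $d$ written as a superscript, its type is given by the rule
\[
 {}^2\GR{A}{n}\mapsto\GR{C}{[(n+1)/2]},\qquad {}^2\GR{D}{n}\mapsto\GR{B}{n-1},\qquad
 {}^2\GR{E}{6}\mapsto\GR{F}{4},\qquad {}^3\GR{D}{4}\mapsto\GR{G}{2}.
\]

\begin{thm}\label{main}
For every seaweed subalgebra $\es\subset\g$, there is a birational isomorphism
$\es^*\dashrightarrow\rr^*\times\mathbb A^N$ that identifies $\bbk(\es^*)^S$ with $\bbk(\rr^*)^R$.
\end{thm}

In particular, $\bbk(\es^*)^S$ is rational, as Panyushev conjectured. The main application is a complete
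answer for the upper extension.

\begin{cor}\label{crit}
The following conditions are equivalent:
\begin{itemize}
\item[\sf (i)] $\bbk(\es^*)$ is pure over $\bbk(\es^*)^S$;
\item[\sf (ii)] $\bbk(\es^*)$ is stably pure over $\bbk(\es^*)^S$;
\item[\sf (iii)] either $\Pi_1\cap\Pi_2$ has no subdiagram of type $\GR{B}{3}$ or $\GR{D}{4}$,
or it has a subdiagram of type $\GR{D}{4}$ on which $\sigma$ acts with order $3$.
\end{itemize}
\end{cor}

Thus, for all seaweeds in $\fsl_n$, $\fsp_{2n}$ and $\GR{G}{2}$, the coadjoint quotient map is birationally a
linear projection. The second alternative in {\sf (iii)} occurs only in type $\mathbf E$.

The paper is organised as follows. Section~\ref{prelim} collects some birational tools.
In Section~\ref{parab}, we compute the quotient of $\p^*$ by the unipotent radical, for an arbitrary
parabolic subalgebra $\p$. This takes the place of the theorem on 3-term gradings
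\cite[Thm.\,2.1]{pan}, whose hypotheses can fail outside types $\mathbf A$ and $\mathbf C$.
In Section~\ref{sea}, we replace $\es^*$ by a homogeneous fibre bundle over a homogeneous space of the adjoint
group of $M$. This bundle is analysed in Section~\ref{end}.

Several ingredients have antecedents. Pairs of involutions of this kind govern the semi-invariants in the work of
Fauquant-Millet and Joseph \cite{fj,jos2}, which also passes from a group to its Lie algebra by a degeneration.
Our step-by-step descent to $M$ resembles B\'edard's procedure for Weyl groups \cite{bed}.
The reductive stabilisers of quasi-reductive parabolic subalgebras, which are close to the groups in
Proposition~\ref{list}, were computed by Moreau and Yakimova \cite{my}.


\section{Preliminaries on fields of invariants}\label{prelim}

\noindent
The identity component of a group $H$ is denoted by $H^\circ$. All varieties acted upon are irreducible,
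and actions are allowed to be rational. We write $(Q:X)\succeq(Q':X')$, or just $X\succeq X'$, if
$\bbk(X')$ can be embedded in $\bbk(X)$ so that $\bbk(X)$ is pure over $\bbk(X')$ and
$\bbk(X)^Q=\bbk(X')^{Q'}$. This relation is transitive and compatible with direct products.
A reductive Lie algebra appearing in it stands for its (co)adjoint representation.
Theorem~\ref{main} says that $\es^*\succeq\rr$.

We use two known results.

\begin{thm}[Rosenlicht, see \cite{pop}]\label{ros}
Let $Q$ be connected and solvable. Then $\bbk(X)$ is pure over $\bbk(X)^Q$ for every action $(Q:X)$,
and every principal $Q$-bundle has a rational section.
\end{thm}

\begin{thm}[\cite{ckpr,afr}]\label{ckpr}
Let $K$ be connected and reductive. If all simple ideals of $\ka$ are of type
$\GR{A}{n}$, $\GR{C}{n}$ or $\GR{G}{2}$, then $\bbk(\ka)$ is pure over $\bbk(\ka)^K$.
Otherwise, it is not stably pure over $\bbk(\ka)^K$.
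\end{thm}

Let $L$ be a connected group, $H\subset L$ a closed subgroup, and $Y$ an $H$-variety.
For the homogeneous fibre bundle $L*_HY$, we have $\bbk(L*_HY)^L=\bbk(Y)^H$.

\begin{lem}\label{sect}
Suppose that $L/H$ is rational and $L\to L/H$ has a rational section. Then $L*_HY\succeq Y$.
The hypothesis holds if $H$ is a Levi subgroup of a reductive group $L$, if $H$ is the diagonal in $L=H^p$,
and for the pairs
\[
(GL_{2m},Sp_{2m}),\quad (PGL_{2m},PSp_{2m}),\quad (PSO_{2m},SO_{2m-1}),\quad (E_6^{\rm ad},F_4),\quad (SO_7,G_2).
\]
\end{lem}
\begin{proof}
A section $s$ gives the birational isomorphism $L/H\times Y\dashrightarrow L*_HY$, $(x,y)\mapsto s(x)*y$.
This proves the first assertion. For a Levi subgroup, use the big cell. The case of a diagonal is clear.

The five pairs are spherical of minimal rank \cite{res}. That is, there is a Borel subgroup $B\subset L$
such that $BH$ is open and $B\cap H$ contains a maximal torus of $H$. This torus is its own centraliser in $H$,
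so it is a maximal diagonalisable subgroup of $B\cap H$. Hence $B\cap H$ is connected.
By Theorem~\ref{ros}, the open subset $B/(B\cap H)$ of $L/H$ is rational, and $B\to B/(B\cap H)$ has a rational section.
\end{proof}

\begin{lem}\label{finite}
Let $H\subset\tilde H\subset L$, with $d=[\tilde H:H]$ finite. Let $Y$ be an $\tilde H$-variety whose general
points have connected stabilisers. Then $\bbk(L*_HY)$ is generated by its subfields
$\bbk(L*_{\tilde H}Y)$ and $\bbk(Y)^H$.
\end{lem}
\begin{proof}
General stabilisers lie in $\tilde H^\circ\subset H$, so a general $\tilde H$-orbit splits into exactly $d$
orbits of $H$. Hence $\bbk(Y)^H$ has degree $d$ over $\bbk(Y)^{\tilde H}$. As $L$ is connected,
$\bbk(Y)^{\tilde H}$ is algebraically closed in $\bbk(L*_{\tilde H}Y)$. Therefore the compositum of the two
subfields has degree $d$ over $\bbk(L*_{\tilde H}Y)$. So has $\bbk(L*_HY)$.
\end{proof}


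\section{On the coadjoint representation of parabolic subalgebras}\label{parab}

\noindent
In this section, $G$ is any connected reductive group, $T\subset B$ are a maximal torus and a Borel subgroup,
and $\g$ carries a non-degenerate invariant symmetric form $(\ ,\ )$. Let $w_0$ be the longest element of
the Weyl group, and put $\iota=-w_0$. For $J\subset\Pi$, we denote by $\Delta_J$, $W_J$ and $L_J\supset T$ the
corresponding root system, Weyl group and Levi subgroup. Simple roots are numbered as in Bourbaki.

Let $\cD$ be Kostant's cascade. It consists of the highest roots of the components of $\Pi$, together with
the cascade of the set of simple roots orthogonal to all of them. We need the following facts, see
\cite{jos1,kos}.
\begin{itemize}
\item The roots in $\cD$ are strongly orthogonal, and $w_0=\prod_{\beta\in\cD}s_\beta$.
\item Let $\Sigma$ be the support of a root of $\cD$; we call such a set simply a {\it support}.
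Then $\iota\Sigma=\Sigma$, the set $\cD\cap\Delta_\Sigma$ is the cascade of $\Sigma$, and the other
roots of $\cD$ are strongly orthogonal to $\Delta_\Sigma$.
\item If $(e_\beta,\beta^\vee,f_\beta)$ is an $\fsl_2$-triple for the root $\beta$, then the image of
$\sum_{\beta\in\cD}f_\beta$ in $\g/\mathfrak b$ has a dense $B$-orbit.
\end{itemize}

Fix $J\subset\Pi$. Let $P=LU\supset B$ be the parabolic subgroup with $L=L_J$, and let
$x\mapsto\bar x$ be the projection $\p\to\el$. We identify $\p^*$ with $\g/\ut$. The subspace
$\el=\p/\ut$ is fixed pointwise by $U$, and it acts on $\p^*$ by translations. For any group $K$, put
$\hat K=K\ltimes\ka$, where $\ka$ is regarded as a vector group. Then $\hat L$ acts on the field $\bbk(\p^*)^U$.

Put $J'=J\cap\iota J$ and $L'=L_{J'}$. Let $V\subset L$ be the unipotent subgroup whose roots are the
negative roots in $\Delta_J\setminus\Delta_{J'}$. Since supports are $\iota$-stable, the set
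$\cD_J=\cD\setminus\Delta_J$ equals $\cD_{J'}$. With $\beta$ running over $\cD_J$, define
\[
 e=\sum e_\beta,\quad h=\sum\beta^\vee,\quad f=\sum f_\beta,\quad T_f=\bigcap\ker\beta\subset T,\quad
 \tau=\Ad\bigl(\exp(-e)\exp(f)\exp(-e)\bigr).
\]
Let $\g=\bigoplus\g(d)$ be the grading by the eigenvalues of $\ad h$, and write $y_d$ for the components of $y\in\g$.
Then $\tau\g(d)=\g(-d)$, and $\tau^2=(-1)^d$ on $\g(d)$. On $\te$, the automorphism $\tau$ acts as the involution
\begin{equation}\label{w}
   w=w_0w', \qquad\text{where }\ w'=\prod_{\beta\in\cD\cap\Delta_J}s_\beta\in W_{J'} .
\end{equation}
In particular, $\tau$ preserves $\el'$. Put
\[
   \h=\el'(0)^\tau\oplus\el'({>}0) .
\]
Its orthogonal complement in $\el'$ is $\h^\perp=\el'(0)^{-\tau}\oplus\el'({>}0)$.

\begin{thm}\label{Lambda}
We have $\bbk(\p^*)^U=\bbk(\hat L/\Lambda_J)$, compatibly with the action of $\hat L$, for a subgroup
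$\Lambda_J\subset\hat L$ with the following properties:
\begin{itemize}
\item[\sf (i)] $\Lambda_J=\Lambda_J^\circ\, T_f$;
\item[\sf (ii)] $\Lie\Lambda_J=\Lie\hat V\oplus\{(y,\,2\tau y_1+z)\mid y\in\h,\ z\in\h^\perp\}$;
\item[\sf (iii)] $\Lambda_J=\Lambda_{J'}\hat V$.
\end{itemize}
\end{thm}
\begin{proof}
$1^o$. Let $\xi$ be the image of $f$ in $\g/\p$. It is also the image of $\sum_{\beta\in\cD}f_\beta$, so
$B{\cdot}\xi$ is dense. In particular,
\begin{equation}\label{transv}
    \p+[f,\p]=\g .
\end{equation}
Hence the orbit of $f+\ut\in\p^*$ under $P\ltimes\el$ is open. Its stabiliser projects isomorphically onto
$P_\xi$ and contains $T_f$. Let $\Lambda_J$ be the image of this stabiliser in $\hat L=(P\ltimes\el)/U$.
Then $\bbk(\p^*)^U=\bbk(\hat L/\Lambda_J)$, and
\[
   \Lie\Lambda_J=\{(\bar x,\overline{[f,x]})\mid x\in\p,\ [f,x]\in\p\} .
\]

$2^o$. We prove {\sf (i)}. For $p\in P_\xi$, the double cosets $BP_\xi^\circ$ and $BpP_\xi^\circ$ are both open in $P$,
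so they coincide. Thus $P_\xi=B_\xi P_\xi^\circ$. The group $B_\xi$ is the semi-direct product of its
(connected) unipotent radical and a diagonalisable group $D\supset T_f$. It remains to show that $D=T_f$.

A root is trivial on $T_f$ if and only if it lies in $\mathbb Z\cD_J$. Strong orthogonality and a comparison of lengths show
that the only such roots are $\pm\beta$, $\beta\in\cD_J$. Hence the centraliser of $T_f$ in $B$ is $TN$, where
$N=\prod_{\beta\in\cD_J}\exp(\bbk e_\beta)$. The group $N$ fixes $\xi$. Therefore
$D\subset (TN)_\xi=T_f\times N$, and $D=T_f$.

$3^o$. We obtain $\Lie\Lambda_J$ as a limit. Put $a_t=(\exp(t\ad f)-1)/t$, so that $a_0=\ad f$, and
\[
  \p_t=\{x\in\p\mid a_tx\in\p\},\qquad \lambda_t=\{(\bar x,\overline{a_tx})\mid x\in\p_t\} .
\]
By \eqref{transv}, the spaces $\p_t$ form a vector bundle of rank $\dim\el$ near $t=0$.
If $x$ and $[f,x]$ both lie in $\ut$, then $x$ is orthogonal to $\p+[f,\p]$, so $x=0$. Thus the map
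$\p_0\to\lambda_0$ is bijective. It follows that $\Lie\Lambda_J=\lambda_0$ has dimension $\dim\el$ and is the limit
of $\lambda_t$ as $t\to0$.

$4^o$. Let $t\ne0$, $u=\exp(t^{-1}\ad e)\in\Ad U$, and let $\tau_t$ act on $\g(d)$ as $t^d\tau$.
A computation in $SL_2$ gives $\exp(t\ad f)=u\tau_tu$. Substituting $y=ux$, we get
\[
  \lambda_t=\{\psi_t(y)\mid y\in\p\cap\tau^{-1}\p\},\qquad
  \psi_t(y)=\bigl(\bar y,\ (\overline{\tau_ty}-\bar y)/t\bigr) .
\]
By \eqref{w}, $\tau^{-1}\p=w_0\p$ is the negative parabolic subalgebra attached to $\iota J$.
Hence $\p\cap\tau^{-1}\p=\ve\oplus\el'\oplus\tau\ve$, where $\tau\ve\subset\ut$ corresponds to the positive roots in
$\Delta_{\iota J}\setminus\Delta_{J'}$. We have $\psi_t(y)=(y,-y/t)$ for $y\in\ve$, and $\psi_t(\tau\ve)=(0,\ve)$.
So $\Lie\hat V\subset\lambda_t$ for all $t$.

Let $y\in\el'(0)$. If $\tau y=y$, then $\psi_t(y)=(y,0)$. If $\tau y=-y$, then $\psi_t(ty)\to(0,-2y)$.
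Now let $y\in\el'(d)$ with $d>0$. Then $\psi_t(ty)\to(0,-y)$, and
\[
  \psi_t(y+t^d\tau^{-1}y)=\bigl(y+t^d\tau^{-1}y,\ t^{d-1}(1-(-1)^d)\tau y\bigr)\longrightarrow (y,\,2\tau y_1) .
\]
Thus $\lambda_0$ contains the right-hand side of {\sf (ii)}, which has dimension $2\dim\ve+\dim\el'=\dim\el$.
This proves {\sf (ii)}. Finally, $J$ and $J'$ have the same $\tau$, $\h$ and $T_f$, so {\sf (iii)} follows from
{\sf (i)} and {\sf (ii)}.
\end{proof}

For the rest of this section, assume that $\iota J=J$. Let $H=H^\circ T_f$ be the image of $\Lambda_J$ in $L$;
its Lie algebra is $\h$. The fibre of $\hat L/\Lambda_J\to L/H$ over the base point is the affine space
$A=\el/\h^\perp\simeq\h^*$. On it, $T_f$ acts linearly, and $y\in\h$ acts by the affine vector field
\begin{equation}\label{affine}
    z\mapsto[y,z]-2\tau y_1 .
\end{equation}
Let $\bar L$ be the adjoint group of $L$, let $\bar L(0)$ be the centraliser of $h$ in it, and put
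\[
   \tilde H=\bar L(0)^\tau\ltimes\exp\el({>}0)\subset\bar L .
\]
This group acts on $A$: the first factor acts linearly, and the second according to \eqref{affine}.
Since $T_f$ commutes with $\tau$, the group $H$ maps onto a subgroup of finite index in $\tilde H$, and it acts on $A$
through this map.

For a component $C$ of $J$, let $\g_C$ be the corresponding simple ideal of $\el$ and $G_C$ its adjoint group.
Then $\bar L=\prod G_C$ and $\tau\g_C=\g_{\iota C}$. Hence $\tilde H$ is a direct product over the sets $\{C,\iota C\}$.
The same holds for $\h$ and $A$, apart from the summand $\z^{w_0}$ of $\h$, where $\z$ is the centre of $\el$.
If $\iota C=C$, we denote the factors by $\tilde H_C$, $\h_C$ and $A_C$.

\begin{prop}\label{list}
If $\iota C\ne C$, then the factor of $\tilde H$ in $G_C\times G_{\iota C}$ is the graph of the isomorphism induced by $\tau$.
If $\iota C=C$, then $C$ is of one of the following kinds:
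\begin{itemize}
\item[\sf (a)] $\h_C=\g_C$;
\item[\sf (b)] $(\g_C,\h_C)=(\fsl_n,\fso_n)$;
\item[\sf (c)] $(\g_C,\h_C)=(\fso_n,\fso_{n-1})$, $n\ge5$;
\item[\sf (d)] $(\g_C,\h_C)=(\GR{E}{6},\GR{F}{4})$;
\item[\sf (e)] $\g_C=\fsl(\VV)$, graded by a decomposition $\VV=\VV_{-1}\oplus\VV_0\oplus\VV_1$ with
$\dim\VV_{\pm1}\le1$; here $\g_C(0)^\tau=\fsp(\VV_0)$, and $\tau=-1$ on the centre of $\g_C(0)$.
\end{itemize}
In {\sf (a)--(d)}, the grading of $\g_C$ is trivial. If $C=\iota C$ lies in a component of\/ $\Pi$ of type $\mathbf A$,
then it is of kind {\sf (a)}. In {\sf (c)} with $n$ odd, the map $H\to\tilde H_C\simeq O_{n-1}$ is onto.
\end{prop}
\begin{proof}
Let $\Sigma$ be the smallest support containing $C$, and $\theta$ its highest root. Then $C$ is not orthogonal to
$\theta$. The roots of $\cD$ that lie outside $\Delta_\Sigma$, or inside the components of $J$ other than $C$ and $\iota C$, are
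strongly orthogonal to $\Delta_{C\cup\iota C}$. So, in computing $\ad h$ and $\tau$ on $\g_C$, we may assume that
$\Pi=\Sigma$ and $J=C\cup\iota C$. If $C=\Sigma$, we get {\sf (a)}. Let $C\ne\Sigma$.

$1^o$. Let $\Sigma$ be of type $\mathbf A$. Then $C$ contains an end node, so $\iota C\ne C$, and $J$ omits the one or
two middle nodes. The element $h=\mathrm{diag}(1,\dots,1,[0],-1,\dots,-1)$ vanishes on $J$, which gives the graph.

$2^o$. In the other types, exactly one simple root $\ap$ is not orthogonal to $\theta$. So $\ap\in C$ and $\iota C=C$.
Let $C_0$ be the union of the supports contained in $C$. Call its nodes {\it black}, and the other nodes of $C$
{\it white}. Then $h$ vanishes on $C_0$, and $\tau$ is trivial on the root spaces of $\Delta_{C_0}$.
By \eqref{w}, $\tau$ makes all other positive roots of $\Delta_C$ negative. We shall see that $\g_C(0)$ is a standard Levi
subalgebra of $\g_C$ and that $\iota$ fixes the white nodes. Hence the Satake diagram of the involution
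$\tau$ of $\g_C(0)$ has $C_0$ as its set of black nodes, and has no arrows.

If $\Sigma=\GR{C}{n}$, $n\ge2$, then $\cD=\{2\varepsilon_i\}$ and $C=\{\ap_1,\dots,\ap_k\}$ with $k<n$.
So $C_0=\varnothing$ and $h$ vanishes on $C$. This is {\sf (b)}.

In the remaining types, $\theta$ is a fundamental weight. If $C$ is not of type $\mathbf A$, all possibilities are listed
below. The last row gives the supports of the roots in $\cD_C\setminus\{\theta\}$.
\begin{equation}\label{table}
\begin{array}{c|ccccccc}
\Sigma & \GR{B}{n}\,(n\ge3) & \GR{D}{n}\,(n\ge5) & \GR{F}{4} & \GR{E}{6} & \GR{E}{7} & \GR{E}{8} & \GR{E}{7}\\ \hline
C & \GR{B}{n-1} & \GR{D}{n-1} & \GR{B}{3} & \GR{D}{4} & \GR{D}{5} & \GR{D}{7} & \GR{E}{6}\\
C_0 & \GR{B}{n-2} & \GR{D}{n-2} & \GR{B}{2} & \GR{A}{3} & \GR{D}{4} & \GR{D}{6} & \GR{D}{4}\\
 & \GR{A}{1} & \GR{A}{1} & \GR{C}{3} & \GR{A}{5} & \GR{D}{6},\GR{A}{1} & \GR{E}{7} & \GR{D}{6},\GR{A}{1}
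\end{array}
\end{equation}
Each white node takes the value $1$ on one of the coroots $\beta^\vee$, $\beta\in\cD_C$, the value $-1$ on another, and $0$
on the rest. So $h$ vanishes on $C$. The last column gives {\sf (d)}, and the others give {\sf (c)}.

$3^o$. Let $\theta$ be fundamental and $C$ of type $\mathbf A$. The simple roots in $\cD$ are as follows:
in $\GR{B}{n}$, the $\ap_i$ with $i$ odd; in $\GR{D}{n}$, the $\ap_i$ with $i\le n-2$ odd, and also $\ap_{n-1},\ap_n$ if $n$ is even;
in $\GR{E}{6}$, the root $\ap_4$; in $\GR{E}{7}$ and $\GR{E}{8}$, the roots $\ap_2,\ap_3,\ap_5,\ap_7$;
in $\GR{F}{4}$, the root $\ap_2$; in $\GR{G}{2}$, the short one.
Since $\ap\in C=\iota C$, one sees that $\iota$ is trivial on $C$, that the supports in $C$ are single nodes, and that black and white
nodes alternate.

Moreover, each white node $\gamma$ plays the role of $\ap$ in some support whose highest root is fundamental.
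By \cite[Lemma\,6.5]{pan}, such a root can be written as $\gamma=\sum_{\beta\in\cD}k_\beta\beta$ with $\sum k_\beta=-1$.
Hence $\gamma(\sum_{\beta\in\cD}\beta^\vee)=-2$, and
\[
   \gamma(h)=-2+\#\{\text{black neighbours of $\gamma$ in $C$}\} .
\]
Thus $h$ vanishes on $C$ except at white end nodes. There its value is $-1$, or $-2$ if $C$ is a single node.
This is the grading in {\sf (e)}, with $\dim\VV_0=2\,\#C_0$. The Satake diagram on $\fsl(\VV_0)$ is that of $\fsp(\VV_0)$.
On the centre of $\g_C(0)$, we have $w=w_0=-1$.

$4^o$. Consider {\sf (c)} with $n$ odd, and return to the original $\Pi$ and $J$. The element $t=\theta^\vee(-1)$ lies in $T_f$.
It takes the value $-1$ on $\ap$ and $1$ on $C_0$, so its image in $G_C=SO_n$ is $\mathrm{diag}(-1,1,\dots,1,-1)$.
The vector fixed by $\h_C=\fso_{n-1}$ is also fixed by the subalgebra $\fso_{n-2}$ attached to $C_0$. Therefore $t$ changes
the sign of this vector, and its image lies outside $SO_{n-1}$.
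\end{proof}


\section{Seaweed subalgebras and the diagram $M$}\label{sea}

\noindent
From now on, $\g$ is simple and $G$ is its adjoint group. Let $J\subset\Pi_1\cap\Pi_2$ and $L=L_J$.
Let $P_1=LU_1$ be the positive parabolic subgroup of $L_{\Pi_1}$, and $P_2=LU_2$ the negative parabolic subgroup
of $L_{\Pi_2}$. We apply Section~\ref{parab} to both, using the opposite Borel subgroup for $P_2$, and we attach the
subscript $j=1,2$ to the resulting objects. In particular, $\bbk(\p_j^*)^{U_j}=\bbk(Y_j)$ for a homogeneous space $Y_j$
of $\hat L$. Let $\hat L$ act diagonally on $Y_1\times Y_2$, and let $X_J$ be an $L$-variety with
\[
    \bbk(X_J)=\bbk(Y_1\times Y_2)^{\el} .
\]
Here and below, a Lie algebra used as a superscript denotes the corresponding group of translations.

\begin{prop}\label{descent}
We have $(S:\es^*)\succeq(L_M:X_M)$.
\end{prop}
\begin{proof}
$1^o$. Let $J=\Pi_1\cap\Pi_2$. Then $[\ut_1,\ut_2]=0$ and $S=L\ltimes(U_1\times U_2)$. So $\p_1$ and $\p_2$ are quotients of $\es$,
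and the map $\p_1^*\oplus\p_2^*\to\es^*$, $(\xi_1,\xi_2)\mapsto\xi_1-\xi_2$, is onto. Its kernel is the diagonal copy of $\el$.
Thus $\bbk(\es^*)^{U_1\times U_2}=\bbk(X_J)$, and $\es^*\succeq X_J$ by Theorem~\ref{ros}.

$2^o$. We claim that $X_J\succeq X_{J'}$ for any $J\subset\Pi_1\cap\Pi_2$ and $J'=J\cap\iota_jJ$. By symmetry, let $j=1$.
We mark the objects attached to $J'$ with a prime. Put $Q=L'V$, and let $V^+\subset L$ be opposite to $V$.
By Theorem~\ref{Lambda}{\sf (iii)}, we have $Y_1=\hat L*_{\hat Q}Y_1'$, where $\hat V$ acts trivially on $Y_1'$. Hence
\[
    Y_1\times Y_2=\hat L*_{\hat Q}Y,\qquad Y=Y_1'\times Y_2 .
\]
The orbit of the base point of $\hat L/\hat Q$ under $V^+\ltimes\el$ is open, and its stabiliser is the group of translations $\q$.
So restriction to $Y$ gives
\[
   \bbk(X_J)^{V^+}=\bbk(Y)^{\q},\qquad \bbk(X_J)^L=\bbk(Y)^{\hat Q} .
\]
The roots of both $\ut_2$ and $\ve$ are negative, and $\ut_2'=\ut_2\oplus\ve$. Therefore $\p_2^*/\ve=(\p_2')^*$ and
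$\bbk(Y_2)^{\hat V}=\bbk(Y_2')$. It follows that
\[
   \bigl(\bbk(Y)^{\q}\bigr)^V=\bbk(Y_1'\times Y_2')^{\el'}=\bbk(X_{J'}),\qquad \bbk(Y)^{\hat Q}=\bbk(X_{J'})^{L'} .
\]
The claim follows from Theorem~\ref{ros}, applied to $V^+$ and then to $V$.

$3^o$. If $M\subset J$, then $M\subset J'$. So, starting from $\Pi_1\cap\Pi_2$ and repeating $2^o$, we arrive at $M$.
\end{proof}

From now on, $J=M$. The group generated by $\iota_1$ and $\iota_2$ permutes the components of $M$. We call its orbits {\it blocks}.
The next lemma is the place where the shape of $\Pi$ matters.

\begin{lem}\label{end-A}
Let $\cB$ be a block whose members are of type $\mathbf A$. Then there are $C\in\cB$ and $j$ such that
$\iota_jC=C$ and the component of\/ $\Pi_j$ containing $C$ is of type $\mathbf A$.
\end{lem}
\begin{proof}
Assume the contrary.

$1^o$. The {\it knot\/} of $\Pi$ is its multiple bond or its subdiagram $\GR{D}{4}$, if there is one. A connected subdiagram fails to be of type
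$\mathbf A$ exactly when it contains the knot; call it {\it special}. In a special component of $\Pi_j$, the involution
$\iota_j$ preserves the knot and fixes all nodes at distance at least $2$ from it.

Suppose that each of $\Pi_1,\Pi_2$ has a special component containing a member of $\cB$. Then the knot lies in a component $C_*$ of $M$,
and we put $\cC=\cB\cup\{C_*\}$. Otherwise, we put $\cC=\cB$.

$2^o$. Form a graph $\Theta$ on $\cC$ by joining two members if the path between them in $\Pi$ meets no third member.
Since $\Pi$ has at most one branch node, and this node is trivalent, $\Theta$ is a tree or has a single cycle, which is a triangle.
Let $\Theta_j$ be the subgraph on $\cC$ formed by the edges whose paths lie in $\Pi_j$. Its components correspond to the components of
$\Pi_j$ that contain a member of $\cC$. Let $v_j$ be their number. The involution $\iota_j$ acts on $\Theta_j$ and preserves each component.
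It follows that $\Theta_1\cup\Theta_2$ is connected.

Put $\delta_j=1$ if $\Theta_j$ contains a triangle, and $\delta_j=0$ otherwise. If $\Theta_j$ contains two sides of the triangle, it contains
the third. Therefore $\Theta_j$ has $\#\cC-v_j+\delta_j$ edges, and $\Theta_1\cup\Theta_2$ has at most
$\#\cC-1+\delta_1+\delta_2$ edges. So the number $u$ of edges lying in exactly one of $\Theta_1,\Theta_2$ satisfies
\begin{equation}\label{count}
     u\le(v_1-1+\delta_1)+(v_2-1+\delta_2) .
\end{equation}

$3^o$. Let $\phi_j$ be the number of edges of $\Theta_j$ fixed by $\iota_j$. We claim that $\phi_1+\phi_2\le u$.
Start from such an edge, and apply $\iota_{3-j},\iota_j,\dots$ alternately for as long as possible.
If this never stops, we obtain a set of edges of $\Theta_1\cap\Theta_2$ that is stable under both involutions.
The union of their paths then lies in $M$. This is impossible, since each path joins different components of $M$.
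So we stop at an edge lying in only one of $\Theta_1,\Theta_2$. The steps can be retraced from that edge, and the claim follows.

$4^o$. A component of $\Theta_j$ that comes from a component of $\Pi_j$ of type $\mathbf A$ is a path, which $\iota_j$ reverses.
By assumption it has no fixed vertex, so it has a fixed edge. A triangle in $\Theta_j$ comes from the special component, and it also
has a fixed edge. Thus $\phi_j\ge v_j-1+\delta_j$ for $j=1,2$.

One of these two inequalities is strict. Indeed, if $\cC=\cB$, then for some $j$ no special component of $\Pi_j$ is involved. For this $j$, we have
$\delta_j=0$ and $\phi_j\ge v_j$. If $C_*\in\cC$, then $\Theta$ has no triangle. The component of $\Theta_j$ containing $C_*$ has at least
two vertices, and by $1^o$ all its vertices are fixed by $\iota_j$. So again $\phi_j\ge v_j$.
This contradicts $3^o$ and \eqref{count}.
\end{proof}

For a block $\cB$, let $G_\cB=\prod_{C\in\cB}G_C$. Then $\tilde H_1\cap\tilde H_2=\prod_\cB\tilde H_\cB$ with
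$\tilde H_\cB\subset G_\cB$.

\begin{prop}\label{blocks}
Every block $\cB$ has one of the following two forms.
\begin{itemize}
\item[\sf (i)] A {\rm chain} $C_1,\dots,C_p$, $p\ge1$. The component $C_1$ is stable and of kind {\sf (a)} for some $\iota_j$.
Consecutive members are interchanged by $\iota_{3-j},\iota_j,\dots$ in turn, and $C_p$ is stable under the next involution in this sequence.
After identifying the groups $G_{C_i}$, the group $\tilde H_\cB$ is the diagonal copy of the group $\tilde H_{C_p}$ attached to that involution.
\item[\sf (ii)] A {\rm triality block}. It is a single component of type $\GR{D}{4}$, on which $\sigma$ has order $3$, and
$\tilde H_\cB=G_2\subset SO_7\subset PSO_8$.
\end{itemize}
Moreover, $\h_1+\h_2=\el$.
\end{prop}
\begin{proof}
Suppose that some member of $\cB$ is stable and of kind {\sf (a)} for some $\iota_j$. Then the orbit $\cB$ is a chain starting at this member,
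and Proposition~\ref{list} gives $\tilde H_\cB$. Also, $\h_1+\h_2$ contains $\g_{C_1}$ and the graphs of isomorphisms
$\g_{C_i}\to\g_{C_{i+1}}$, so it contains $\g_\cB$.

Otherwise, by Lemma~\ref{end-A}, the block consists of the unique component $C$ of $M$ that is not of type $\mathbf A$.
Let $\Sigma_j$ be the smallest support for $\Pi_j$ containing $C$. Both pairs $(\Sigma_j,C)$ occur in \eqref{table}.
We have $\Sigma_1\ne\Sigma_2$, since a common support would lie in $M$. Recall that $C$ is not orthogonal to the highest root of $\Sigma_j$.
With this in mind, \eqref{table} shows that, inside a given $\Pi$, the subdiagram $C$ determines $\Sigma$, with one exception.
The exception is $C=\GR{D}{4}$ in type $\mathbf E$, where $\Sigma$ is one of
\[
   \{\ap_1,\dots,\ap_5\},\qquad \{\ap_2,\dots,\ap_6\},\qquad \{\ap_1,\dots,\ap_6\} .
\]
The white node is $\ap_3$, $\ap_5$, $\ap_2$, respectively, and $\iota$ transposes the other two end nodes of $C$.
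So $\sigma$ has order $3$ on $C$. The factors of $\tilde H_1$ and $\tilde H_2$ in $PSO_8$ are isomorphic to $SO_7$, and they are
the stabilisers of non-isotropic lines in two different $8$-dimensional modules.
It is classical that $SO_7$ acts transitively on the non-isotropic lines of its spin module, with stabiliser $G_2$.
This gives {\sf (ii)}, and it shows that $\g_C\subset\h_1+\h_2$.

It remains to prove that $\z=\z^{w_1}+\z^{w_2}$. Identify $\te$ with $\te^*$, and let $z\in\z$ be orthogonal to this sum.
Then $w_1z=w_2z=-z$. So, for both $j$, the vector $z$ is an $\iota_j$-invariant linear combination of $\Pi_j$.
Hence it lies in the span of $M$. Since $z$ is orthogonal to $M$, it is zero.
\end{proof}

Put $H=H_1\cap H_2$ and $\tilde H=\tilde H_1\cap\tilde H_2$, and let $\bar H$ be the image of $H$ in $\bar L$.
Then $\h=\z_0\oplus\bigoplus\h_\cB$, where $\z_0=\z^{w_1}\cap\z^{w_2}$ and $\h_\cB=\Lie\tilde H_\cB$. So $\bar H$ has finite index in $\tilde H$.
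By the {\it kind\/} of a chain we mean the kind of $C_p$ for the last involution. Let $A_\cB=A_{C_p}$ for a chain, and let $A_\cB$ be the
coadjoint module of $G_2$ for a triality block. The group $\tilde H=\prod\tilde H_\cB$ acts factor by factor on
\[
     A=\z_0^*\times\prod_\cB A_\cB .
\]

\begin{thm}\label{model}
We have $(S:\es^*)\succeq(\bar L:\bar L*_{\bar H}A)$. If $\cB$ is a chain of kind {\sf (c)} with $n$ odd, then the projection
$\bar H\to\tilde H_\cB$ is onto.
\end{thm}
\begin{proof}
Since $\h_1+\h_2=\el$, the orbit $L/H$ is open in $L/H_1\times L/H_2$. Its preimage in $Y_1\times Y_2$ is
$L*_H(A_1\times A_2)$, and $\el$ acts on the fibres by translations. The map $(z_1,z_2)\mapsto z_1-z_2$ identifies
$(A_1\times A_2)/\el$ with $\el/(\h_1^\perp+\h_2^\perp)=\h^*$. By Proposition~\ref{list}, the constant term in \eqref{affine} can only come from
the last member of a chain. So, after multiplying some factors by $-1$, this affine $H$-space is $A$. Thus $X_M$ is birational to $L*_HA$.

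As $G$ is adjoint, the centre $Z$ of $L$ is a torus. The group $Z\cap H$ acts trivially on $A$, so
$\bbk(X_M)^Z=\bbk(\bar L*_{\bar H}A)$. The first assertion now follows from Theorem~\ref{ros} and Proposition~\ref{descent}.

For $g\in H_1$, the double cosets $H_1^\circ gH_2^\circ$ and $H_1^\circ H_2^\circ$ are open in $L$, so they coincide.
Hence $H_1=H_1^\circ H$, and likewise $H_2=H_2^\circ H$. So the second assertion follows from the last assertion of Proposition~\ref{list}.
\end{proof}


\section{Reduction to a reductive Lie algebra}\label{end}

\noindent
We first treat the blocks separately. Attach to each block a reductive Lie algebra $\ka_\cB$ as follows:
\[
\begin{array}{c|ccccccc}
\cB & \textsf{(a)} & \textsf{(b)} & \textsf{(c)},\ n\text{ odd} & \textsf{(c)},\ n\text{ even} & \textsf{(d)} & \textsf{(e)} & \text{triality}\\ \hline
\ka_\cB & \g_C & \fsp_{2[n/2]} & \fso_n & \fso_{n-1} & \GR{F}{4} & \fsp(\VV_0)\oplus\bbk^{\delta} & \GR{G}{2}
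\end{array}
\]
Here $C=C_p$, and $\delta=\dim\g_C(2)\in\{0,1\}$.

\begin{prop}\label{local}
Let $\cB$ be a block and $X_\cB=G_\cB*_{\tilde H_\cB}A_\cB$. Then
\begin{itemize}
\item[\sf (i)] general points of $A_\cB$ have connected stabilisers in $\tilde H_\cB$;
\item[\sf (ii)] $\bbk(A_\cB)^{\tilde H_\cB^\circ}$ has algebraically independent generators on which $\tilde H_\cB$ acts by sign changes;
\item[\sf (iii)] $X_\cB\succeq\ka_\cB$.
\end{itemize}
\end{prop}
\begin{proof}
$1^o$. Assume that $\cB$ is not of kind {\sf (e)}. Then $\tilde H_\cB$ is reductive and $A_\cB$ is its coadjoint module.
The group is connected, except that it is $PO_n$ in {\sf (b)} with $n$ even, and $O_{n-1}$ in {\sf (c)} with $n$ odd.
In all cases, a general stabiliser is a maximal torus. In the two disconnected cases, the second component changes the sign of the
Pfaffian and fixes the other basic invariants. This proves {\sf (i)} and {\sf (ii)}.

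For a triality block, {\sf (iii)} follows by applying Lemma~\ref{sect} twice. For a chain of any kind, the same lemma gives
$X_\cB\succeq X:=G_C*_{\tilde H_C}A_C$. In {\sf (a)}, we have $X=\g_C$. In {\sf (d)}, and in {\sf (c)} with $n$ even, Lemma~\ref{sect} applies again.

In {\sf (c)} with $n$ odd, $X$ consists of the pairs $(\ell,x)$, where $\ell\subset\bbk^n$ is a non-isotropic line, $x\in\fso_n$, and $x\ell=0$.
The kernel of a general $x$ is such a line. So the projection $X\to\fso_n$ is birational.

In {\sf (b)}, $X$ consists of the pairs $(\bbk q,x)$, where $q$ is a non-degenerate symmetric form on $\bbk^n$ and $x\in\fso(q)$.
Put $\omega=q(x\,\cdot,\cdot)$. Then $X$ is birationally the variety of pairs $(q,\omega)$ of a symmetric and a skew form, up to a common scalar.
If $n$ is even, we exchange the roles of $q$ and $\omega$ and obtain $PGL_n*_{PSp_n}\fsp_n$.
If $n=2m+1$, a general pair splits $\bbk^n$ into the line $\ker\omega$ and its $q$-orthogonal complement. The stabiliser of such a splitting
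is a Levi subgroup $GL_{2m}\subset PGL_n$. Normalising $q$ on the line, we are left with a pair of forms on $\bbk^{2m}$. So $X$ is birational to
$PGL_n*_{GL_{2m}}(GL_{2m}*_{Sp_{2m}}\fsp_{2m})$. In both cases, Lemma~\ref{sect} gives {\sf (iii)}.

$2^o$. Consider {\sf (e)}. Put $H_0=G_C(0)^\tau$ and $N_2=\exp\g_C(2)$. According as none, one or both of $\VV_{\pm1}$ are non-zero,
the pair $(G_C(0),H_0)$ is
\[
  (PGL(\VV_0),PSp(\VV_0)),\quad (GL(\VV_0),Sp(\VV_0)),\quad (GL(\VV_0)\times\bbk^\times,\ Sp(\VV_0)\times\{\pm1\}) .
\]
The last case is the one with $\delta=1$, and there $-1\in\bbk^\times$ acts on $\g_C(2)$ by the sign.

Write $\xi\in A_C$ as $(\xi_0,\xi_1,\xi_2)\in\fsp(\VV_0)^*\oplus\g_C(1)^*\oplus\g_C(2)^*$.
Since $\g_C(2)$ is central in $\h_C$, the group $N_2$ acts trivially on $A_C$. For $y\in\g_C(1)$, Eq.~\eqref{affine} shows that $\exp y$ fixes $\xi_2$ and
adds to $\xi_1$ the linear form
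\[
     -\xi_2([y,\,\cdot\,])-2(\tau y,\,\cdot\,) .
\]
This defines a bijection $\g_C(1)\to\g_C(1)^*$ when $\xi_2=0$, hence also for general $\xi_2$. Therefore $A_C$ is birational to
$\tilde H_C*_{H_0N_2}A_0$, where $A_0=\{\xi_1=0\}$. A general stabiliser is the product of $N_2$ and a maximal torus of $H_0^\circ$,
which proves {\sf (i)}. For {\sf (ii)}, take the basic invariants of $\xi_0$, together with $\xi_2$ if $\delta=1$.

Finally, $X$ is birational to $G_C*_{G_C(0)N_2}(G_C(0)*_{H_0}A_0)$. The affine space $\exp\g_C({<}0)\cdot\exp\g_C(1)$ maps
isomorphically onto an open subset of $G_C/G_C(0)N_2$. So $X\succeq G_C(0)*_{H_0}A_0$ by Lemma~\ref{sect}. If $\delta=0$, that lemma completes the proof.
If $\delta=1$, there is the additional direct factor $\bbk^\times*_{\{\pm1\}}\bbk$. With $s$ the coordinate on $\bbk^\times$, its function field is
$\bbk(s\xi_2,\xi_2^2)$, and this is pure over the field of invariants $\bbk(\xi_2^2)$.
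\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a simple Lie algebra {\it bad\/} if it is not of type $\GR{A}{n}$, $\GR{C}{n}$ or $\GR{G}{2}$.

$1^o$. The diagram $M$ has at most one component $C$ of bad type, and such a component is a block by itself.
The other components contribute no bad ideals, either to $\rr$ or to $\bigoplus\ka_\cB$.
For the block $\cB=\{C\}$, the algebra $\ka_\cB$ is the ideal of $\rr$ attached to $C$. This is clear for a triality block.
Otherwise, one of $\tau_1,\tau_2$ is trivial on $\g_C$. By \eqref{w}, the class of the other in $\mathrm{Out}\,\g_C$ is $\sigma|_C$.
This class is trivial in {\sf (a)} and in {\sf (c)} with $n$ odd. It has order $2$ in {\sf (d)} and in {\sf (c)} with $n$ even.
So the two definitions agree.

If this algebra $\ka_\cB$ is bad, denote it by $\ka$ and its block by $\cB_0$. In all other cases, put $\ka=0$.
Let $F_0=\bbk(\ka)^K$.

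$2^o$. Put $X=\bar L*_{\bar H}A$ and $\tilde X=\bar L*_{\tilde H}A=\z_0^*\times\prod X_\cB$.
Apply Proposition~\ref{local}{\sf (iii)} to all blocks, and Theorem~\ref{ckpr} and Chevalley's theorem to the algebras $\ka_\cB$ with $\cB\ne\cB_0$. We obtain
\[
   \bbk(\tilde X)=\bbk(\ka)(x_1,\dots,x_s,t_1,\dots,t_r),\qquad \bbk(A)^{\tilde H}=F_0(x_1,\dots,x_s),
\]
where the $x_i$ and $t_i$ are algebraically independent over $\bbk(\ka)$. If $\ka\ne0$, then $F_0$ is identified here with
$\bbk(A_{\cB_0})^{\tilde H_{\cB_0}}$.

$3^o$. We show that $F=\bbk(A)^{\bar H}$ is pure over $F_0$. By Proposition~\ref{local}{\sf (ii)}, the field $\bbk(A)^{\tilde H^\circ}$ is generated by
independent variables on which $\bar H$ acts by sign changes. So $F$ is freely generated by any basis of the lattice $\mathcal L$ of
$\bar H$-invariant Laurent monomials. This settles the case $\ka=0$.

Let $\ka\ne0$. The projection $\bar H\to\tilde H_{\cB_0}$ is onto, because either $\tilde H_{\cB_0}$ is connected or
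Theorem~\ref{model} applies. Hence $F_0$ is generated by the monomials in $\mathcal L$ that involve only the variables of $\cB_0$.
These form a sublattice with torsion-free quotient, so a basis of it extends to a basis of $\mathcal L$.
Thus $F=F_0(y_1,\dots,y_s)$. The number of generators is $s$, since $F$ is finite over $\bbk(A)^{\tilde H}$.

$4^o$. By Lemma~\ref{finite} and Proposition~\ref{local}{\sf (i)}, the field $\bbk(X)$ is generated by $\bbk(\tilde X)$ and $F$. Therefore
\[
   \bbk(X)=\bbk(\ka)(y_1,\dots,y_s,t_1,\dots,t_r) .
\]
These generators are independent over $\bbk(\ka)$, because $\dim X=\dim\tilde X$. Together with Theorem~\ref{model}, this gives
$\es^*\succeq\ka\oplus\bbk^s$.

$5^o$. By $1^o$ and Theorem~\ref{ckpr}, we also have $\rr\succeq\ka\oplus\bbk^{s'}$ for some $s'$.
Let $E_j\subset\te$ be the $(-1)$-eigenspace of $w_j$. Joseph's index formula \cite{jos2} states that
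\[
   \ind\es=\rk\g+\dim E_1+\dim E_2-2\dim(E_1+E_2) .
\]
The right-hand side is the dimension of $\te^\sigma=(E_1+E_2)^\perp\oplus(E_1\cap E_2)$. So $\ind\es=\rk\rr$ and $s=s'$.
Thus $\bbk(\es^*)$ and $\bbk(\rr^*)$ are pure extensions of the same field, and they have the same subfield of invariants.
Since $\dim\rr\le\dim\el_M\le\dim\es$, we conclude that $\es^*\succeq\rr$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crit}]
By Theorems~\ref{main} and \ref{ckpr}, each of {\sf (i)} and {\sf (ii)} holds if and only if $\rr$ has no bad ideal.
By the definition of $\rr$, this means that $M$ has no component of bad type, other than a $\GR{D}{4}$ on which $\sigma$ has order $3$.
A connected diagram is of bad type exactly when it contains $\GR{B}{3}$ or $\GR{D}{4}$. Such a subdiagram of $\Pi_1\cap\Pi_2$ is stable under
$\iota_1$ and $\iota_2$, so it lies in $M$. If $\sigma$ has order $3$ on a subdiagram $\GR{D}{4}$, this subdiagram is a whole component of $M$.
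This gives {\sf (iii)}.
\end{proof}

\begin{exs}
1. The maximal parabolic subalgebras of $\GR{F}{4}$ with Levi types $\GR{B}{3}$ and $\GR{C}{3}$ are treated together in \cite[Example\,5.5]{pan}.
Both have a rational field of invariants and a $3$-dimensional torus as generic stabiliser. Here $\rr=\fso_7$ and $\rr=\fsp_6$, respectively.
So the upper extension is pure for the second, and not even stably pure for the first.
For the first, the reduction in \cite{pan} leads to $\fso_6\simeq\fsl_4$, which is not bad. The obstruction appears only because the group acting on it is $O_6$
rather than $SO_6$.

2. For a maximal parabolic subalgebra of $\GR{E}{6}$ with Levi type $\GR{D}{5}$, the diagram $M$ is a triality block and $\rr=\GR{G}{2}$.
The upper extension is pure, although this is false both for $\g$ and for the Levi subalgebra.

3. The minimal parabolic subalgebra of $\fso_8$ attached to the branch node has no generic stabiliser \cite[Thm.\,6.3]{pan}.
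Its only block is of kind {\sf (e)}, with $\VV_0=0$, and $\rr=\fsl_2$. Both extensions are pure.
\end{exs}

\noindent
{\bf Remarks.}
1. A seaweed subalgebra of a reductive Lie algebra is the direct sum of the centre and seaweed subalgebras of the simple ideals.
So Theorem~\ref{main} holds for reductive $\g$ as well.

2. We do not claim that the isomorphism in Theorem~\ref{main} respects Poisson brackets. If condition {\sf (iii)} of Corollary~\ref{crit} fails,
then $\bbk(\es^*)$ cannot be generated over $\bbk(\es^*)^S$ by canonical coordinates, so the Poisson form of the Gelfand--Kirillov conjecture
fails for $\es$. The converse is false already for reductive algebras, by a theorem of Gavrish \cite{gav}.
We do not determine here which seaweed subalgebras satisfy that conjecture.


\begin{thebibliography}{99}

\bibitem{amm} K.~Ammari, Stabilit\'e des sous-alg\`ebres biparaboliques des alg\`ebres de Lie simples, arXiv:1808.04019.

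\bibitem{afr} D.~Anderson, M.~Florence and Z.~Reichstein, The Lie algebra of type $G_2$ is rational over its quotient by the adjoint action,
{\it C. R. Math. Acad. Sci. Paris} {\bf 351} (2013); arXiv:1308.5940.

\bibitem{bed} R.~B\'edard, On the Brauer liftings for modular representations, {\it J. Algebra} {\bf 93} (1985), 332--353.

\bibitem{ckpr} J.-L.~Colliot-Th\'el\`ene, B.~Kunyavski\u\i, V.\,L.~Popov and Z.~Reichstein, Is the function field of a reductive Lie algebra purely
transcendental over the field of invariants for the adjoint action?, {\it Compositio Math.} {\bf 147} (2011), 428--466.

\bibitem{fj} F.~Fauquant-Millet and A.~Joseph, Semi-centre de l'alg\`ebre enveloppante d'une sous-alg\`ebre parabolique d'une alg\`ebre de Lie semi-simple,
{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 38} (2005), 155--191.

\bibitem{gav} B.~Gavrish, The Gelfand--Kirillov problem for reductive Lie algebras, arXiv:2612.49999.

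\bibitem{jos1} A.~Joseph, A preparation theorem for the prime spectrum of a semisimple Lie algebra, {\it J. Algebra} {\bf 48} (1977), 241--289.

\bibitem{jos2} A.~Joseph, On semi-invariants and index for biparabolic (seaweed) algebras, I, {\it J. Algebra} {\bf 305} (2006), 487--515;
II, {\it J. Algebra} {\bf 312} (2007), 158--193.

\bibitem{kos} B.~Kostant, The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group,
{\it Moscow Math. J.} {\bf 12} (2012), 605--620.

\bibitem{my} A.~Moreau and O.~Yakimova, Coadjoint orbits of reductive type of seaweed Lie algebras, arXiv:1101.0902.

\bibitem{ooms} A.\,I.~Ooms, On Dixmier's fourth problem, arXiv:1911.13234.

\bibitem{pan} D.\,I.~Panyushev, An extension of Ra\"\i s' theorem and seaweed subalgebras of simple Lie algebras,
{\it Ann. Inst. Fourier} {\bf 55} (2005), 693--715; arXiv:math/0409055.

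\bibitem{pop} V.\,L.~Popov, Birational splitting and algebraic group actions, arXiv:1502.02167.

\bibitem{res} N.~Ressayre, Spherical homogeneous spaces of minimal rank, {\it Adv. Math.} {\bf 224} (2010); arXiv:0909.0653.

\bibitem{ty} P.~Tauvel and R.\,W.\,T.~Yu, Affine slice for the coadjoint action of a class of biparabolic subalgebras of a semisimple Lie algebra, arXiv:1105.1592.

\bibitem{yak} O.~Yakimova, A counterexample to Premet's and Joseph's conjectures, {\it Bull. London Math. Soc.} {\bf 39} (2007), 749--754.

\end{thebibliography}

\end{document}
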